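\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\large \bf SIGN AND SIZE OF INTERFERENCE EFFECTS IN THE PASSAGE OF FAST
ATOMIC SYSTEMS THROUGH MATTER}\\
\vspace{1cm}

\begin{minipage}{13cm}
{\small \bf Abstract.}
{\small The density matrix kinetic equation for fast dimesoatoms in matter
is compared analytically with the probabilistic equations, all discrete and
continuum states being retained. It is shown for pionium, at any energy and
to all orders in $Z\alpha$, that interference can only increase the
probability of annihilation in a thick target. Time-formation corrections
arise already at first order in the formation length, whereas every
truncation to finitely many bound states makes them second order. The
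effect of the accidental degeneracy is bounded for any target thickness.
In the logarithmic approximation no choice of basis removes this effect,
but it changes the annihilation probability by less than $6.3\cdot10^{-3}$
if the ground-state free path is at most twice the decay length.}
\end{minipage}

\end{center}

\section{Introduction}

The lifetimes of the atoms $A_{\pi^+\pi^-}$ (pionium) and
$A_{\pi^\pm K^\mp}$ give access to meson scattering lengths. In the DIRAC
experiment \cite{dirac,piK} they were extracted from the competition between
annihilation and break-up of these dimesoatoms in the target where they are
produced. The measurement therefore depends on the theory of their internal
dynamics in matter.

This dynamics is usually described by rate equations for the probabilities
of the states $|nlm\rangle$ \cite{AT,MC}. Zhabitsky \cite{zhab} enclosed the
break-up probability given by these equations between upper and lower
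bounds. The same equations are used for dimuonium \cite{alizzi}.

Voskresenskaya \cite{V} derived a kinetic equation for the density matrix.
She pointed out that it does not reduce to the rate equations even at low
energies, because states with equal $n$ and different $l$ keep interfering.
The sign and size of the effect were left open. Afanasyev, Santamarina,
Tarasov and Voskresenskaya \cite{ASTV} then solved the equation numerically
for a nickel target, in the Born approximation and with the states $n\le7$
only. Some populations changed by up to 20\%, while the annihilation
probability moved from $0.444536$ to $0.444575$. To our knowledge, this
calculation remains the only quantitative support for the probabilistic
approach.

Our aim is to compare the two descriptions without truncation and, for
pionium, without the Born approximation. Two observations make this
possible. The collision term of \cite{V} is a Hermitian operator on density
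matrices. Moreover, production and annihilation are both governed by
$|\psi(0)|^2$, so the annihilation probability is a diagonal matrix element
of a resolvent. For such quantities there are variational principles, due to
Kohler \cite{kohler} for the Boltzmann equation and to Avellaneda and Majda
\cite{AM} and Fannjiang and Papanicolaou \cite{FP} for diffusion in a flow.
We take the general method from these works and combine it with sum rules of
the Coulomb problem.

Section 2 states the assumptions. In Section 3, an exact expression for the
error of the probabilistic approach is obtained and its sign is fixed.
Section 4 deals with the time-formation effects and Section 5 with the
accidental degeneracy. In Section 6, explicit results are derived in the
logarithmic approximation. Section 7 lists the results and their
limitations.

\section{Main approximations}

We use atomic units for the internal variables. The internal Hamiltonian is
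$H=\vec p^{\,2}/2-1/r$, its levels are $\varepsilon_n=-1/2n^2$, and $\Pi_n$
is the projector on the $n$th shell. Our starting point is the equation of
\cite{V} for the density matrix at distance $z$ from the production point:
\begin{equation}\label{kin}
\frac{\partial\rho}{\partial z}=-(S+iK)\rho,\qquad
K\rho=\frac{[H,\rho]}{l_f},\qquad
S\rho=n_0\Omega\rho+\frac12(g\rho+\rho g).
\end{equation}
Here $l_f=v\gamma/\mu\alpha^2$ is the formation length, $\mu$ is the reduced
mass, $n_0$ is the density of target atoms, and $g$ is the matrix of
annihilation rates per unit length. The operator $\Omega$ multiplies
$\rho(\vec r_1,\vec r_2)$ by
\begin{equation}\label{Om}
\Omega(\vec s_1,\vec s_2)=\int d^2\tau
\left[1-e^{i\Delta(\vec\tau,\vec s_1)-i\Delta(\vec\tau,\vec s_2)}\right],
\quad
\Delta=\chi(\vec\tau-\xi\vec s)-\chi(\vec\tau+\eta\vec s),
\end{equation}
where $\vec s$ is the transverse part of $\vec r$,
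$\xi=1-\eta=m_-/(m_++m_-)$, and $\chi$ is the eikonal phase of one target
atom. The potential of this atom is central and screened, so that $|\chi|$
and $\chi^2$ are integrable. We make two further assumptions.

First, as in \cite{AT,zhab,ASTV}, both the widths and the production
probabilities \cite{nem} are proportional to $|\psi_{nlm}(0)|^2$:
\begin{equation}\label{g}
g=g_1\sum_n\frac{|ns\rangle\langle ns|}{n^3},\qquad
g_1=\frac{\Gamma_{1s}}{v\gamma},\qquad \rho(0)=\frac{g}{\tr g}.
\end{equation}

Second, $\Omega$ is real. For equal masses this is exact, since $\Delta$
changes sign under $\vec\tau\to-\vec\tau$. For unequal masses it holds in the
Born approximation. In both cases
\begin{equation}\label{F}
n_0\Omega=\frac12\sum_j\,[F_j(\vec s_1)-F_j(\vec s_2)]^2 .
\end{equation}
The $F_j$ are the real and imaginary parts of $\sqrt{n_0}(1-e^{i\Delta})$, or
$\sqrt{n_0}\Delta$ in the Born case, and the sum includes integration over
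$\vec\tau$. The function $\sum_jF_j^2$ is bounded.

By (\ref{F}), Eq.~(\ref{kin}) has the Lindblad form \cite{lind} with an
absorption term, so $\rho\ge0$. The annihilation density
$a(z)=\tr g\rho(z)=-d\tr\rho/dz$ is non-negative, and its integral is at most
one. For atoms produced uniformly in a plate of thickness $L$, the
probabilities of annihilation and of leaving in a discrete state are
\begin{equation}\label{P}
P_{anh}(L)=\int_0^L\Bigl(1-\frac zL\Bigr)a(z)\,dz,\qquad
P_{dsc}(L)=\frac1L\int_0^L\sum_n\tr\Pi_n\rho(z)\,dz,
\end{equation}
and the break-up probability is $P_{br}=1-P_{anh}-P_{dsc}$. We will also use
\begin{equation}\label{A}
A(\lambda)=\int_0^\infty e^{-\lambda z}a(z)\,dz .
\end{equation}
This is the annihilation probability when the path in matter is distributed
exponentially with mean $1/\lambda$. By monotone convergence,
$A(0)=P_{anh}(\infty)$ is the thick-target value.

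With the scalar product $\langle u,w\rangle=\tr u^\dagger w$, the operator
$K$ is self-adjoint, and $S$ is Hermitian, non-negative and bounded. The null
space of $K$ is the space $\cB$ of block-diagonal matrices $u=\sum_nu_n$,
$u_n=\Pi_nu\Pi_n$.\footnote{If a Hermitian $u$ with $\tr u^2<\infty$ commutes
with $H$, its eigenspaces with non-zero eigenvalues are finite-dimensional
and invariant under $H$. Hence they are spanned by bound states.}
Let $\cD\subset\cB$ consist of the matrices diagonal in $|nlm\rangle$, and
let $\cB_N$, $\cD_N$ be the parts of these spaces with $n\le N$.

Each of these spaces $V$, with orthogonal projector ${\cal P}_V$, defines an
approximation
\begin{equation}\label{appr}
\frac{\partial\rho_V}{\partial z}=-{\cal P}_VS\rho_V,\qquad
\rho_V(0)={\cal P}_V\rho(0).
\end{equation}
For $V=\cD$ these are the rate equations of \cite{AT}. For $V=\cB$ they are
the low-energy equations of \cite{V}, which keep the interference inside each
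shell. Quantities calculated from $\rho_V$ will carry the index $V$.

\section{Variational form of the kinetic equation}

Let $\lambda>0$ and $T=\lambda+S$. Then $\lambda\le T\le M$, where
$M=\lambda+g_1+n_0\sup\Omega$. From (\ref{kin}) and (\ref{g}),
\begin{equation}
A(\lambda)\tr g=\langle g,Rg\rangle,\qquad R=(T+iK)^{-1}.
\end{equation}
Introduce the Laplace transform of the approximate solution and its residual:
\begin{equation}\label{uf}
u=\tr g\int_0^\infty e^{-\lambda z}\rho_V(z)\,dz,\qquad f=g-Tu .
\end{equation}
Equation (\ref{appr}) means that $f$ is orthogonal to $V$. Consequently
\begin{equation}\label{ritz}
A_V(\lambda)\tr g=\langle g,u\rangle
=\max_{w\in V}\,\bigl[2\,{\rm Re}\langle g,w\rangle-\langle w,Tw\rangle\bigr],
\end{equation}
and $A_V$ cannot decrease when $V$ is enlarged.

Since $Ku=0$, we have $(T\pm iK)u=g-f$. Thus $Rg=u+Rf$ and
$R^\dagger g=u+R^\dagger f$, which gives
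$$\langle g,Rg\rangle=\langle g,u\rangle+\langle R^\dagger g,f\rangle
=\langle g,u\rangle+\langle u,f\rangle+\langle f,Rf\rangle .$$
The middle term vanishes, and the last one must be real. Put $y=Rf=Rg-u$.
Then $\langle f,Rf\rangle={\rm Re}\langle(T+iK)y,y\rangle=\langle y,Ty\rangle$,
and we arrive at the identity
\begin{equation}\label{id}
(A-A_V)\tr g=\langle f,Rf\rangle=\langle y,Ty\rangle,\qquad
y=\tr g\int_0^\infty e^{-\lambda z}(\rho-\rho_V)\,dz .
\end{equation}
The error of the annihilation probability is thus a positive quadratic form
in the error of the density matrix. Together with (\ref{ritz}) this yields
\begin{equation}\label{chain}
A_{\cD}(\lambda)\le A_{\cB}(\lambda)\le A(\lambda).
\end{equation}
In the limit $\lambda\to0$ we obtain the main inequality,
\begin{equation}\label{main}
P^{\cD}_{anh}(\infty)\le P^{\cB}_{anh}(\infty)\le P_{anh}(\infty).
\end{equation}
{\em At any energy and for any screening, the probabilistic approach gives a
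lower bound for annihilation in a thick target.}

The function $A_\cD(0)$ increases with $g_1$, because in (\ref{ritz}) it
depends on $g_1$ only through the positive operator $n_0\Omega/g_1$. Hence the
lifetime extracted from thick-target data with the rate equations cannot
exceed the true one. For a finite plate, the inequality
$\max(1-z/L,0)\ge e^{-\lambda z}-e^{-\lambda L}$ gives
$P_{anh}(L)\ge A_\cD(\lambda)-e^{-\lambda L}$ for every $\lambda$. The shift
found in \cite{ASTV} for a finite plate is positive and much smaller than the
relative changes of populations, in line with (\ref{id}).

The error can be estimated from both sides without solving (\ref{kin}). With
the self-adjoint operator $X=T^{-1/2}KT^{-1/2}$ we have
$R=T^{-1/2}(1+iX)^{-1}T^{-1/2}$. The Hermitian part of $(1+iX)^{-1}$ is
$(1+X^2)^{-1}$. Therefore, as in \cite{AM,FP},
\begin{equation}\label{var}
\langle f,Rf\rangle=\max_w\,\bigl[2\,{\rm Re}\langle f,w\rangle
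-\langle w,Tw\rangle-\langle Kw,T^{-1}Kw\rangle\bigr],
\end{equation}
where $w$ runs over the domain of $K$. Replacing the pair $T,T^{-1}$ first by
$M,1/\lambda$ and then by $\lambda,1/M$, we find
\begin{equation}\label{two}
\lambda I\le(A-A_V)\tr g\le MI,\qquad
I=\langle f,(\lambda M+K^2)^{-1}f\rangle .
\end{equation}
For $V=\cD$ the quantity $I$ is determined by the solution of the rate
equations. The part of $f$ with $Kf=0$ represents the accidental degeneracy,
and the rest represents the time-formation effects.

\section{Time-formation effects}

Let us vary $l_f$ at fixed $S$, that is, at fixed free paths and decay
lengths. ``Low'' energies correspond to $l_f\to0$. Take $V=\cB$, and note that
$u$ and $f$ do not depend on $l_f$.

By (\ref{var}), $A(\lambda)$ is a non-decreasing function of $l_f$. Since $f$
is orthogonal to the null space of $K$, the spectral theorem and dominated
convergence give $I\to0$ as $l_f\to0$. Thus $A(\lambda)\to A_\cB(\lambda)$ for
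every $\lambda>0$. By the Weierstrass theorem, $\max(1-z/L,0)$ is a uniform
limit of finite combinations of decaying exponentials. The integrals of $a$
and $a_\cB$ are at most one, so for every finite $L$
\begin{equation}\label{lim}
\lim_{l_f\to0}P_{anh}(L)=P^{\cB}_{anh}(L).
\end{equation}
This averaging theorem, of the type introduced by Davies \cite{davies},
justifies the low-energy equations of \cite{V} although the levels accumulate
and merge into a continuum.

To see how fast the limit is approached, write these equations explicitly:
\begin{equation}\label{sec}
\frac{\partial\rho_n}{\partial z}=
-\frac12\Bigl\{\Pi_n\bigl(g+\sum_jF_j^2\bigr)\Pi_n,\ \rho_n\Bigr\}
+\sum_{n',j}\Pi_nF_j\rho_{n'}F_j\Pi_n .
\end{equation}
Iteration in the last term represents $\rho_\cB(z)$ as a sum of non-negative
matrices, one for each sequence of shells visited. In particular, $u\ge0$ and
$u_1\ne0$.

Let $\Pi_c$ be the projector on the continuum. Since $\Pi_cu=\Pi_cg=0$, the
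continuum block of the residual is
\begin{equation}
f_c=\Pi_cf\Pi_c=\sum_j\Pi_cF_juF_j\Pi_c\ge0 .
\end{equation}
It is non-zero as long as the ground state has a non-zero ionization cross
section. The function
$$C(t)=\tr\bigl(f_c\,e^{-iHt}f_c\,e^{iHt}\bigr)$$
is continuous, and $C(0)>0$. Being the trace of a product of two non-negative
operators, it is nowhere negative.

The projection $f\to f_c$ commutes with $K$, so it can only decrease $I$. Use
the formula $\int_0^\infty e^{-\beta t}\cos\omega t\,dt=\beta/(\beta^2+\omega^2)$
with $\beta=l_f\sqrt{\lambda M}$. The lower bound in (\ref{two}) becomes
\begin{equation}\label{lin}
A(\lambda)-A_\cB(\lambda)\ \ge\ \frac{l_f}{\tr g}\sqrt{\frac\lambda M}
\int_0^\infty e^{-\beta t}C(t)\,dt .
\end{equation}
The integral is positive and grows as $l_f$ decreases. {\em For every
$\lambda>0$, the time-formation correction is strictly positive and vanishes
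no faster than the first power of $l_f$.} The term (\ref{lin}) comes from
pairs that are bound again by a collision before they have separated.

Suppose instead that (\ref{kin}) is restricted to the states $n\le N$ with
all off-diagonal elements kept, as in \cite{ASTV}. Then (\ref{two}) still
applies, with $V=\cB_N$. But now the non-zero eigenvalues of $|K|$ are at
least $(\varepsilon_N-\varepsilon_{N-1})/l_f$, and the correction is
$O(l_f^2)$. No fixed truncation reproduces the leading correction at small
$l_f$.

\section{Accidental degeneracy effects}

We now bound from above the difference between the approximations $\cB$ and
$\cD$. This requires a lower bound for the collision term that is valid in
all shells.

Let $d\nu(\vec k)$ be a finite, positive, axially symmetric measure on
transverse momenta $\vec k\ne0$ such that
\begin{equation}\label{nu}
n_0\Omega(\vec s_1,\vec s_2)\ge\int d\nu(\vec k)\,
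\bigl[1-\cos\vec k(\vec s_1-\vec s_2)\bigr].
\end{equation}
For example, one may spread the weight
$\inf\,n_0\Omega/[1-J_0(k|\vec s_1-\vec s_2|)]$ over a circle of radius $k$.
For pionium and a screened Coulomb potential this weight is
positive.\footnote{We use that $\chi$ is smooth outside the origin, diverges
there, and vanishes at infinity together with its gradient. Put
$\vec d=(\vec s_1-\vec s_2)/2$ and $\vec D=(\vec s_1+\vec s_2)/2$, with
$s_1\ge s_2$, so that $|\vec D+\vec d|\ge d$. Then
$\Omega=\int(1-\cos\varphi)\,d^2\tau$, where
$\varphi=\chi(\vec\tau)-\chi(\vec\tau+\vec d)+\chi(\vec\tau+\vec D)
-\chi(\vec\tau+\vec D+\vec d)$. Any sequence of configurations has a
subsequence along which $\vec d/d$ converges and each of the three shifts
converges or goes to infinity. If $d\not\to0$, then $\varphi$ tends to a
function that diverges at the origin and is continuous around it. If $d\to0$,
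then $\varphi/d$ tends to a directional derivative of such a function. In both
cases Fatou's lemma keeps $\Omega/\min(d^2,1)$ away from zero. Hence
$\Omega\ge{\rm const}\cdot\min(d^2,1)$.}

For a Hermitian $w\in\cB$ and $E=e^{i\vec k\vec r}$, condition (\ref{nu})
gives
\begin{equation}\label{h1}
\langle w,Sw\rangle\ge\int d\nu\,\bigl[\tr w^2-\tr wEwE^\dagger\bigr].
\end{equation}
We estimate the last trace by the Schur test. With
$E_{nn'}=\Pi_nE\Pi_{n'}$,
$$\tr wEwE^\dagger=\sum_{n,n'}\langle w_nE_{nn'},E_{nn'}w_{n'}\rangle
\le\frac12\sum_{n,n'}\Bigl[\frac{n^2}{n'^2}\|w_nE_{nn'}\|^2
+\frac{n'^2}{n^2}\|E_{nn'}w_{n'}\|^2\Bigr].$$
After averaging over the directions of $\vec k$, denoted by a bar, the two
sums are equal. Therefore
\begin{equation}\label{h2}
\overline{\tr wEwE^\dagger}\le\sum_nn^2\tr\bigl(w_n^2\,
\overline{E^\dagger hE}\bigr),\qquad
h=\sum_n\frac{\Pi_n}{n^2}=\max(-2H,0).
\end{equation}

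Following the device of Scarf \cite{scarf}, we majorize $h$ by a parabola:
$h\le(2H-b)^2/4b$ for any $b>0$. Let $\psi$ be a normalized state of the
$n$th shell. Then $E^\dagger2HE\psi=(k^2-n^{-2}+2\vec k\vec p\,)\psi$, and the
virial theorem gives
$\langle p_\perp^2\rangle\le\langle p^2\rangle=n^{-2}$. Hence
\begin{equation}\label{h3}
\langle\psi|\overline{E^\dagger hE}|\psi\rangle\le
\frac{(k^2-n^{-2}-b)^2+2k^2n^{-2}}{4b}=\frac{b-k^2+n^{-2}}{2},
\end{equation}
where we have chosen $b=\sqrt{k^4+n^{-4}}$. Combining
(\ref{h1})--(\ref{h3}), we obtain an inequality of the Hardy type:
\begin{equation}\label{hardy}
\langle w,Sw\rangle\ge\sum_nW_n\|w_n\|^2,\qquad
W_n=\frac12\int d\nu\Bigl[1+k^2n^2-\sqrt{1+k^4n^4}\,\Bigr].
\end{equation}
The numbers $W_n$ are positive and increase with $n$. Thus ${\cal P}_\cB S$
has a bounded inverse $G$ on $\cB$, and we may put $\lambda=0$ from now on.

The derivation of (\ref{id}) can be repeated inside $\cB$, where $K=0$. With
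$f_n=\Pi_nf\Pi_n$ it gives
\begin{equation}\label{up}
[A_\cB(0)-A_V(0)]\tr g=\langle{\cal P}_\cB f,G{\cal P}_\cB f\rangle
\le\sum_n\frac{\|f_n\|^2}{W_n}.
\end{equation}
For $V=\cD$ the blocks $f_n$ have only off-diagonal elements, so that
\begin{equation}\label{post}
0\le P^\cB_{anh}(\infty)-P^\cD_{anh}(\infty)\le\tr g\sum_n\frac1{W_n}
\sum_{i\ne k}\Bigl|\,n_0\sum_l\Omega_{ik,ll}\int_0^\infty P_l(z)\,dz\Bigr|^2 .
\end{equation}
Here $i,k$ label the states of the $n$th shell, $l$ runs over all bound
states, $\Omega_{ik,ll}$ are the matrix elements of $\Omega$ used in
\cite{V,ASTV}, and $P_l(z)$ solve the rate equations. A probabilistic
calculation thus supplies a bound on its own error.

To treat a finite plate, take $V=\cB_N$. Then $f_n=0$ for $n\le N$, while
$f_n=\Pi_n(g+\sum_jF_juF_j)\Pi_n\ge0$ for $n>N$. By axial symmetry $f_n$
splits into blocks with definite $m$. Denote their traces by
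$\Phi_{nm}\tr g$; here $\Phi_{nm}$ is the probability that the atom first
appears above the $N$th shell with the quantum numbers $n,m$. The norm of a
non-negative matrix does not exceed its trace, so
\begin{equation}\label{delta}
\delta_N\equiv A_\cB(0)-A_{\cB_N}(0)\le\tr g\sum_{n>N}\sum_m
\frac{\Phi_{nm}^2}{W_n}.
\end{equation}

Truncation only discards non-negative terms of the iteration series of
(\ref{sec}). Hence $\rho_\cB(z)\ge\rho_{\cB_N}(z)$ at every $z$, and likewise
$\rho_\cD(z)\ge\rho_{\cD_N}(z)$. The weight $1-z/L$ in (\ref{P}) lies between
zero and one. Therefore
\begin{equation}\label{trunc}
0\le P^\cB_{anh}(L)-P^{\cB_N}_{anh}(L)\le\delta_N
\end{equation}
for all $L$, which controls the truncation of the low-energy equations.

The equations and the initial state are invariant under inversion and under
rotations about the $z$-axis. Thus $\rho$ connects only states with equal
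parity and equal $m$. The shells $n=1,2$ contain no such pair of distinct
states, so $\rho_{\cB_2}=\rho_{\cD_2}$. By (\ref{chain}),
$$0\le P^\cD_{anh}(L)-P^{\cD_2}_{anh}(L)\le A_\cD(0)-A_{\cD_2}(0)\le\delta_2 .$$
Both annihilation probabilities lie in the same interval of length
$\delta_2$. {\em For any thickness,}
\begin{equation}\label{anyL}
\bigl|P^\cB_{anh}(L)-P^\cD_{anh}(L)\bigr|\le\delta_2 .
\end{equation}
The $\Phi_{nm}$ needed here follow from ordinary cross sections and the rate
equations for the $1s$, $2s$ and $2p$ states.

\section{Logarithmic approximation}

When the screening radius is much larger than the dimesoatom, the Born
collision term is, to leading order in the logarithm of their ratio,
\begin{equation}\label{quad}
n_0\Omega=\frac{(\vec s_1-\vec s_2)^2}{4\Lambda}.
\end{equation}
The total collision rate of a state $|nlm\rangle$ is then
$\langle s^2\rangle/2\Lambda$, so $\Lambda$ is the free path of the ground
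state. The material, the energy and the lifetime enter the low-energy
equations only through $\Lambda$ and $\kappa=g_1\Lambda$. We measure $z$ in
units of $\Lambda$; then $F_{1,2}=x_{1,2}/\sqrt2$, where $x_{1,2}$ are the
components of $\vec s$.

Since (\ref{quad}) is unbounded, all matrices in this section are cut off at
an arbitrary shell $N\ge3$. The bounds do not depend on $N$ and so hold in the
monotone limit $N\to\infty$. As $1-J_0(t)\le t^2/4$, condition (\ref{nu}) is
satisfied by the weight $1/k^2$ on a circle of radius $k$. Letting $k\to0$, we
get (\ref{hardy}) with $W_n=n^2/2$.

The argument of \cite{V} against a probabilistic description refers to the
basis $|nlm\rangle$. Let us first check that no other basis does better.
Suppose that orthonormal bases of the shells are chosen so that the
probabilities obey closed rate equations for every initial mixture of basis
states. Let ${\cal P}$ project on the matrices diagonal in these bases, and
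let $S_0$ be the restriction of ${\cal P}_\cB S$ to $\cB$. The terms of order
$z$ and $z^2$ in the solution give
${\cal P}S_0^2{\cal P}=({\cal P}S_0{\cal P})^2$. Since $S_0$ is Hermitian, it
follows that $(1-{\cal P})S_0{\cal P}=0$, so $S_0$ maps diagonal matrices to
diagonal ones.

The blocks $n=2,3$ of $S_0\Pi_1$ are non-zero multiples of
$Q_n=\sum_{m=\pm1}|npm\rangle\langle npm|$. Thus $Q_2$ and $Q_3$ are diagonal,
and the $n=3$ blocks of $S_0Q_2$ and $S_0Q_3$ must commute. Consider their
$m=0$ parts. Because
$\sin\theta\,e^{-i\phi}Y_{11}\propto Y_{00}-Y_{20}/\sqrt5$, these are non-zero
multiples of the projectors on the vectors
$$R_{n1}^{30}\,|300\rangle-\frac{R_{n1}^{32}}{\sqrt5}\,|320\rangle,
\qquad n=2,3 .$$
The radial dipole integrals \cite{BS} are $R_{21}^{30}=0.938$,
$R_{21}^{32}=4.748$, $R_{31}^{30}=-9\sqrt2$ and $R_{31}^{32}=-9\sqrt5/2$. The
two vectors are proportional to $(5,-8\sqrt2)$ and $(2\sqrt2,-1)$. They are
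neither parallel nor orthogonal, so the projectors do not commute. {\em Closed
rate equations exist in no basis of stationary states.}

We now show that the effect is nevertheless small. For $h=\sum_nh_nΠ_n$ with
numbers $h_n$, Eq.~(\ref{sec}) gives
\begin{equation}\label{Sh}
(n_0\Omega h)_n=\frac12\sum_{j=1,2}\Pi_nx_j(h_n-h)x_j\Pi_n .
\end{equation}
The commutator $[H,x_j]=-ip_j$ and the virial theorem give the sum rules
$$\sum_j\Pi_nx_j(H-\varepsilon_n)x_j\Pi_n=\Pi_n,\qquad
\sum_j\Pi_nx_j(H-\varepsilon_n)^2x_j\Pi_n=\Pi_np_\perp^2\Pi_n\le\frac{\Pi_n}{n^2}.$$
If $0\le h\le q(H)$ for a convex quadratic polynomial $q$ with
$q(\varepsilon_n)=h_n$, it follows that
$$(S_0h)_n\ge-\frac12\Bigl[q'(\varepsilon_n)+\frac{q''}{2n^2}\Bigr]\Pi_n .$$
For $h^{(4)}=\sum_n\Pi_n/n^4$ we take $q=4H^2$. For
$h^{(2)}=\sum_n\Pi_n/n^2$ we take $q=n^2(H+\varepsilon_n)^2$, which satisfies
$q+2H=n^2(H-\varepsilon_n)^2\ge0$. The result is the pair of matrix
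inequalities
\begin{equation}\label{super}
S_0h^{(4)}\ge0,\qquad S_0h^{(2)}\ge\frac12\sum_n\Pi_n .
\end{equation}

In the first two shells $S_0h^{(4)}$ is diagonal, and (\ref{Sh}) gives more.
The $1s$ element is at least $\kappa+15/16$. The $2s$ state has total
collision rate $14$, of which $9$ leads to $2p$ and nothing to $1s$. Hence the
$2s$ element is at least $5(1/16-1/81)>1/4$. Let $g_<$ and $g_>$ be the parts
of $g$ with $n\le2$ and $n\ge3$. We have shown that $cS_0h^{(4)}\ge g_<$, where
\begin{equation}\label{c}
c=\max\Bigl\{\frac{16\kappa}{16\kappa+15},\ \frac\kappa2\Bigr\}.
\end{equation}
The operator $G=\int_0^\infty e^{-S_0z}dz$ preserves positivity of matrices,
so
\begin{equation}\label{Gg}
Gg_<\le c\,h^{(4)},\qquad G\sum_n\Pi_n\le2h^{(2)} .
\end{equation}

Take $V=\cB_2$ in (\ref{uf}). Then $S_0u=g_<-J$, where $J\ge0$ is the flux
into the shells $n\ge3$, and ${\cal P}_\cB f=g_>+J$. Since $GJ=Gg_<-u$ and $u$
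is orthogonal to $J$ and $g_>$, the equality in (\ref{up}) reads
\begin{equation}\label{d2}
\delta_2\tr g=\langle J+2g_>,Gg_<\rangle+\langle g_>,Gg_>\rangle .
\end{equation}
Restricting (\ref{ritz}) to the $1s$ state gives
$\langle g,u\rangle\ge\kappa^2/(1+\kappa)$. Conservation of probability then
implies
$$\tr J\le\tr g_<-\langle g,u\rangle\le\frac\kappa8+\frac{\kappa}{1+\kappa}.$$
By (\ref{Gg}), the first term in (\ref{d2}) is at most
$c\,[\tr J/81+2\kappa\sum_{n\ge3}n^{-7}]$. By (\ref{hardy}), the second is at
most $2\kappa^2\sum_{n\ge3}n^{-8}$. The two sums are smaller than
$5.4\cdot10^{-4}$ and $1.72\cdot10^{-4}$, and $\tr g=\kappa\zeta(3)$. Thus
\begin{equation}\label{num}
\delta_2\le\frac1{\zeta(3)}\left\{c\left[\frac1{81}
\Bigl(\frac18+\frac1{1+\kappa}\Bigr)+0.0011\right]+0.00035\,\kappa\right\}.
\end{equation}
Inserting this in (\ref{anyL}), we find {\em for any thickness}
\begin{equation}\label{final}
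\bigl|P^\cB_{anh}(L)-P^\cD_{anh}(L)\bigr|<
\begin{cases}4.1\cdot10^{-3},&\kappa\le1,\\
6.3\cdot10^{-3},&\kappa\le2.\end{cases}
\end{equation}
The nickel target of \cite{ASTV} corresponds to
$\kappa\approx1.4$.\footnote{The decay length there is $14.3\ \mu$m, and the
$1s$ population averaged over $95\ \mu$m is $0.0729$. This gives
$\kappa/(1+\kappa)\approx0.58$.}

For the break-up probability we also need $P_{dsc}$. The matrix
${\cal P}_\cB f$ is non-negative, lies in the shells $n\ge3$, and has trace at
most $\tr g$. By the second inequality in (\ref{Gg}),
$$\int_0^\infty\tr(\rho_\cB-\rho_{\cB_2})\,dz
=\frac{\langle G\sum_n\Pi_n,\,{\cal P}_\cB f\rangle}{\tr g}\le\frac29 .$$
The diagonal part of (\ref{super}) gives the same bound for
$\rho_\cD-\rho_{\cD_2}$. Both break-up probabilities therefore lie below
$P^{\cD_2}_{br}$ by at most $\delta_2+2/9L$. Restoring $\Lambda$, we have
\begin{equation}\label{br}
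\bigl|P^\cB_{br}(L)-P^\cD_{br}(L)\bigr|\le\delta_2+\frac{2\Lambda}{9L}.
\end{equation}

\section{Conclusion}

The main result is the identity (\ref{id}) for the error of the probabilistic
approach, with the resulting inequalities (\ref{main}) and (\ref{two}). They
hold for the complete kinetic equation, continuum included, at any energy
and, for pionium, to all orders in $Z\alpha$. Interference between degenerate
states and time-formation effects both act to increase annihilation in a
thick target. The former is bounded by (\ref{post}) and (\ref{anyL}). The
latter include the continuum contribution (\ref{lin}), which is absent from
truncated calculations.

These results have limits. For a plate of finite thickness we have bounded the
degeneracy effect but have not fixed its sign. We have not shown that the
time-formation correction is exactly linear in $l_f$, only that it is no
smaller. The numbers (\ref{final}) refer to the low-energy limit in the
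logarithmic approximation. They are about a hundred times larger than the
shift computed in \cite{ASTV}, but they cover all shells and all thicknesses.
Finally, for unequal masses beyond the Born approximation $\Omega$ need not be
real, and that case is not covered.

\end{document}
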